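\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.3em}{}[]
\newtheorem{mainthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\CSp}{CSp}\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\IBr}{IBr}\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\dz}{dz}\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\sgn}{sgn}
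\newcommand{\F}{\mathbb{F}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\tG}{\tilde{G}}\newcommand{\ts}{\tilde{s}}\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\eps}{\varepsilon}\newcommand{\gp}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of the inductive blockwise Alperin weight condition for $\PSp_{2n}(q)$ and odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inductive blockwise Alperin weight condition for $\PSp_{2n}(q)$ at odd primes not dividing $q$, with no hypothesis on decomposition matrices. The weights of $\Sp_{2n}(q)$ are built from those of linear and unitary groups, for odd and even $q$ at once. The passage to the conformal group then comes down to a single sign, which turns out to be a spinor norm.
\end{abstract}

\section{Introduction}

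Alperin \cite{Al87} predicted that the simple modules of a block can be counted by local data, called weights (see \S\ref{ss:groups}).

\begin{conj}[Alperin]
Every $\ell$-block $B$ of a finite group satisfies $|\IBr(B)|=|\Alp(B)|$, where $\Alp(B)$ is the set of conjugacy classes of weights belonging to $B$.
\end{conj}

For odd $\ell$, Alperin and Fong \cite{AF90} proved this for general linear groups, and An \cite{An94} for unitary groups. Following the work of Navarro and Tiep \cite{NT11}, Sp\"ath \cite{Sp13} showed that the conjecture is a consequence of a stronger statement on simple groups, the inductive blockwise Alperin weight (BAW) condition. A recent preprint \cite{OAI26} announces the numerical conjecture for all finite groups; we do not use it.

For symplectic groups and odd $\ell$, the inductive condition has been obtained in three stages. Li \cite{Li19} computed the action of automorphisms on An's weights of $\Sp_{2n}(q)$. In \cite{Li21} he classified the weights of $\CSp_{2n}(q)$, distinguishing six kinds of blocks, and deduced the condition under the assumption that certain decomposition matrices are unitriangular. Zhang \cite{Zh26} removed this assumption. For odd $q$ he combines Li's results with Conlon's induction theorem, and for even $q$ he uses generic weights \cite{FMZ} and the Jordan reduction of \cite{FLZ22}.

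We give a new proof of the three theorems of \cite{Li21} in their unconditional form. Throughout, $q=p^f$ is a power of a prime $p$, and $\ell\ne p$ is an odd prime.

\begin{mainthm}\label{main1}
If $q$ is odd, the blockwise Alperin weight conjecture holds for $\CSp_{2n}(q)$ and $\ell$.
\end{mainthm}

\begin{mainthm}\label{main2}
If $q$ is odd, the simple group $\PSp_{2n}(q)$ satisfies the inductive BAW condition for $\ell$.
\end{mainthm}

\begin{mainthm}\label{main3}
If $q$ is even, the blockwise Alperin weight conjecture holds for $\Sp_{2n}(q)$ and $\ell$. If moreover $n\ge2$ and $(n,q)\ne(2,2),(3,2)$, then $\Sp_{2n}(q)$ satisfies the inductive BAW condition for $\ell$.
\end{mainthm}

Two observations make the proof short. First, every weight of $\Sp_{2n}(q)$ is assembled from a character of defect zero and some \emph{primitive} weights, which come from linear or unitary groups. The automorphisms fixing the block of such a piece form a cyclic group modulo inner ones, except at the eigenvalues $\pm1$. This replaces the calculations with twisted basic subgroups in \cite{Li19}. Secondly, the weights of $\CSp_{2n}(q)$ need not be classified. The only issue is whether a field automorphism of even order fixes or swaps the two extensions of an invariant character to $\CSp_{2n}(q)$ modulo its centre. For the group this sign is a spinor norm, and for weights a doubling argument gives the same answer.

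We use no result of \cite{Li19,Li21,Zh26,FMZ,FLZ22}, nor An's classification of the radical subgroups of symplectic groups. Several ideas, however, are borrowed. The use of wreath products and core towers is from \cite{AF90}. Passing to the centraliser of elements of order $\ell$ in the centre of a local subgroup is a standard device, see \cite{FS89,An94,FMZ}. Our bijection for $\Sp_{2n}(q)$ has the same shape as the one in \cite{Li19}, and ordered symbols appear in \cite{Wa04}. The use of Conlon's theorem in \S\ref{ss:brauer} is Zhang's idea. As in \cite{Li21}, we apply the criterion of Brough and Sp\"ath, and we quote the inductive condition for $\PSp_2(q)$ and $\Sp_4(2^f)$ from earlier work.

Section~\ref{s:pre} fixes notation, and Section~\ref{s:char} recalls the characters and blocks of symplectic groups. Section~\ref{s:weights} matches these characters with weights, for all $q$. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{s:ind}, and Theorem~\ref{main3} in Section~\ref{s:even}.

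\section{Preliminaries}\label{s:pre}

\subsection{}\label{ss:groups}
Blocks, defects and Brauer characters refer to $\ell$. We write $\dz(H)$ for the set of irreducible characters of defect zero of a finite group $H$. A \emph{weight} of $H$ is a pair $(R,\psi)$, where $R$ is an $\ell$-subgroup and $\psi\in\dz(N_H(R)/R)$. We view $\psi$ as a character of $N_H(R)$, and the weight belongs to the block $\bl(\psi)^H$. The subgroup $R$ is then radical, that is, $R=O_\ell(N_H(R))$. Weights are taken up to conjugacy and form the set $\Alp(H)$.

Let $V$ be a symplectic space of dimension $2n$ over $\F_q$ and let $G=\Sp(V)$. Put $\tG=\CSp(V)$ if $q$ is odd and $\tG=G$ if $q$ is even, and let $Z=Z(\tG)$. Let $E=\gp{F_p}$ be the group of field automorphisms, so that $GE$ is the group of semilinear isometries of $V$. Then $\tG E/GZ=\gp\delta\times E$, where $\delta$ has order $2$ for odd $q$ and is trivial for even $q$. Let $\Lambda$ be the group of linear characters of $\tG/G$ of $\ell'$-order. For odd $q$, let $\omega$ be its involution.

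We write $\cE(G,\ell')$ for the union of the Lusztig series of semisimple $\ell'$-elements, and $\cE_\ell(G,s)$ for the union of blocks attached to such an element $s$ in \cite{BM89}. By \cite{Ge93}, $\cE(G,\ell')$ and $\cE(\tG,\ell')$ are basic sets: their restrictions to $\ell$-regular elements are bases of $\Z\IBr(G)$ and $\Z\IBr(\tG)$.

\begin{thm}[{\cite[Theorem 4.5]{BS22}}]\label{criterion}
Let $n\ge2$. If $q$ is even, let $n\ge3$ and $(n,q)\ne(3,2)$. Then $G/Z(G)$ satisfies the inductive BAW condition for $\ell$, provided that
\begin{enumerate}[(i)]
\item there is a $\Lambda\rtimes E$-equivariant bijection $\IBr(\tG)\to\Alp(\tG)$ preserving blocks, and
\item $(\tG E)_x=\tG_xE_x$ for all $x\in\IBr(G)\cup\Alp(G)$.
\end{enumerate}
\end{thm}

The other hypotheses of \cite[Theorem 4.5]{BS22} are automatic here. The group $G$ is the universal cover of $G/Z(G)$, and $\Out(G)=\gp\delta\times E$ is abelian. The required extensions exist because $\tG/G$ and $E$ are cyclic. The groups denoted there by $\mathrm J_G$ all equal $\tG$, because $|\tG:GZ|$ is prime to $\ell$.

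\subsection{}\label{ss:cliff}
Let $q$ be odd. Then $\tG$ is the direct product of $Z_\ell$ and the group of similitudes with multiplier of $\ell'$-order. So the weights of $\tG$ are the pairs $(Z_\ell R,\tilde\psi)$, where $\tilde\psi\in\Irr(N_{\tG}(R))$ is trivial on $Z_\ell$ and lies over a weight $(R,\psi)$ of $G$. For $x$ in $\cE(G,\ell')$ or $\Alp(G)$, the \emph{fibre} of $x$ is the set of elements of $\cE(\tG,\ell')$ or $\Alp(\tG)$, respectively, which lie over $x$. It depends only on $\{x,x^\delta\}$. Let $B$ be the block of $x$. The blocks of the elements of the fibre cover $B$ (for weights, see \cite[Lemma 2.3]{KS15}), and the following hold.

\begin{enumerate}[(C1)]
\item $\Lambda$ is transitive on the fibre of $x$. The point stabiliser is trivial if $\delta$ fixes $x$, and is $\gp\omega$ otherwise.
\item $\Lambda$ is transitive on the blocks of $\tG$ covering $B$. If $\nu\in\Lambda$ fixes one of them, then $\nu$ is trivial on $Z$, so $\nu\in\gp\omega$.
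\item If $B\subseteq\cE_\ell(G,s)$ and $-1$ is not an eigenvalue of $s\in\SO_{2n+1}(q)$, then $\omega$ fixes no block covering $B$.
\end{enumerate}

The first two statements are Clifford theory. For (C3), note that $\omega$ maps $\cE_\ell(\tG,\ts)$ to $\cE_\ell(\tG,-\ts)$. A preimage $\ts$ of $s$ in the dual group $\tG^*$ is not conjugate to $-\ts$, since $s$ has connected centraliser.

\subsection{}\label{ss:orbits}
Let $e$ be the order of $q^2$ modulo $\ell$. Put $Q=q^e$, and define $\eps=\pm1$ by $Q\equiv\eps\pmod\ell$. If $\eps=1$, then $e$ is odd. As usual, $\GL_m(-Q)$ means $\GU_m(Q)$.

The group $\Pi=\Z\times\{\pm1\}$ acts on $\overline\F_p^\times$, with $(i,\pm1)$ acting as $x\mapsto x^{\pm p^i}$. Consider its subgroups
\[\Pi_q=f\Z\times\{\pm1\}\quad\text{and}\quad\Pi_0=\gp{(ef,\eps)}.\]
Here $\Pi_0$ is the kernel of $\Pi_q$ on the $\ell$-th roots of unity, and $\Pi_q/\Pi_0$ is cyclic of order $2e$. The letters $\Gamma$ and $\Delta$ always denote a $\Pi_q$-orbit and a $\Pi_0$-orbit of elements of $\ell'$-order. We write $1$ and $-1$ for the orbits $\{1\}$ and $\{-1\}$. For even $q$, everything said about the orbit $-1$ is to be omitted.

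Let $e_\Gamma$ be the order of the stabiliser in $\Pi_q/\Pi_0$ of an orbit $\Delta\subseteq\Gamma$. Then $e_\Gamma|\Gamma|=2e|\Delta|$ and $e_{\pm1}=2e$. If $\Gamma\ne\pm1$, the stabiliser in $\Pi_q$ of an element of $\Gamma$ is generated by some $(d_\Gamma f,\eps_\Gamma)$. In this case $|\Gamma|=2d_\Gamma$, and $e_\Gamma$ is the order of $\eps_\Gamma q^{d_\Gamma}$ modulo $\ell$.

\subsection{}\label{ss:GL}
Let $L=\GL_m(\eps Q)$. Since $\ell\mid Q-\eps$, the blocks of $L$ are the sets $\cE_\ell(L,s)$ \cite{FS82}. When the eigenvalues of $s$ are the elements of $\Delta$, each with multiplicity $w$, we denote the block by $b(\Delta,w)$. For odd $q$, let $\xi$ be the linear character of $L$ of order $2$. We need the following part of the classification of the weights of $L$.

\begin{thm}[{\cite[\S4]{AF90}, \cite{An94}}]\label{AF}
A weight $(R,\varphi)$ of $L$ with $Z(R)$ cyclic belongs to a block $b(\Delta,\ell^k)$. The weights of this kind in $b(\Delta,\ell^k)$ are, without repetition, the pairs
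\[(R,\varphi)=(P\wr A,\ \varphi_0\times\eta),\]
where $k=\gamma+c_1+\dots+c_t$ with $\gamma,t\ge0$ and $c_i\ge1$, and the following hold.
\begin{enumerate}[(1)]
\item $(P,\varphi_0)$ is the unique weight in the block $b(\Delta,\ell^\gamma)$ of $L_0=\GL_{|\Delta|\ell^\gamma}(\eps Q)$ for which $P$ has cyclic centre and class at most $2$.
\item $A$ is the iterated wreath product of regular elementary abelian groups of orders $\ell^{c_1},\dots,\ell^{c_t}$.
\item $N_L(R)/R=N_{L_0}(P)/P\times\prod_i\GL_{c_i}(\ell)$. The first factor acts diagonally and the second by block permutation matrices. The character $\eta$ is any of the $(\ell-1)^t$ elements of $\dz(\prod_i\GL_{c_i}(\ell))$.
\end{enumerate}
For $\Delta=1$, the character $\varphi_0$ is the Steinberg character of $N_{L_0}(P)/Z(L_0)P\cong\Sp_{2\gamma}(\ell)$, which acts naturally on $P/Z(P)$ with its commutator form. The weights for $\Delta=-1$ are those for $\Delta=1$ multiplied by $\xi$.
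\end{thm}

The number of these weights in $b(\Delta,\ell^k)$ is $1+\sum_{j=1}^k(\ell-1)\ell^{j-1}=\ell^k$.

\section{Characters and blocks of symplectic groups}\label{s:char}

\subsection{}\label{ss:labels}
We use partitions and symbols as in \cite{Ol93}. A \emph{label} is a family $\lambda=(\lambda_\Gamma)$ in which
\begin{itemize}
\item $\lambda_\Gamma$ is a partition for $\Gamma\ne\pm1$, empty for almost all $\Gamma$;
\item $\lambda_1$ is a symbol of odd defect;
\item $\lambda_{-1}$ is a symbol of even defect whose two rows are \emph{ordered}.
\end{itemize}
Its rank is $\rk\lambda_1+\rk\lambda_{-1}+\sum_{\Gamma\ne\pm1}d_\Gamma|\lambda_\Gamma|$. Let $F_p$ act on labels by moving the entry at $\Gamma$ to $\Gamma^p$, and let $\delta$ act by swapping the rows of $\lambda_{-1}$. Since $E$ does not affect $\lambda_{-1}$, we have
\begin{equation}\label{product}
(\gp\delta\times E)_\lambda=\gp\delta_\lambda\times E_\lambda.
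\end{equation}

The \emph{core} $\kappa$ of $\lambda$ is obtained by removing all $e_\Gamma$-hooks from the partitions $\lambda_\Gamma$, and all $e$-hooks (if $\eps=1$) or all $e$-cohooks (if $\eps=-1$) from the two symbols. The label is determined by its core and its \emph{quotient}, which is an arbitrary $e_\Gamma$-tuple of partitions for each $\Gamma$. Let $w_\Gamma$ be the total size of this tuple. Then $2\rk\lambda=2\rk\kappa+\sum_\Gamma e_\Gamma|\Gamma|w_\Gamma$.

Ordering the rows is what makes this description uniform at $\Gamma=-1$. The positions in the two rows fall into $2e$ runners, along which the beads move when hooks or cohooks are removed. Swapping the rows permutes the runners without fixed points. So $\delta$ acts on $\kappa$, and it permutes the $2e$ components of the quotient at $-1$ by a fixed-point-free involution.

A label of rank $n$ determines a class of semisimple $\ell'$-elements $s(\lambda)\in G^*=\SO_{2n+1}(q)$. The elements of $\Gamma\ne\pm1$ are eigenvalues of multiplicity $|\lambda_\Gamma|$. The $(-1)$-eigenspace has dimension $2\rk\lambda_{-1}$, and it is split exactly when $4$ divides the defect of $\lambda_{-1}$. The connected centraliser of $s(\lambda)$ is the product of two special orthogonal groups and the groups $\GL_{|\lambda_\Gamma|}(\eps_\Gamma q^{d_\Gamma})$. With the order of the rows forgotten, $\lambda$ labels one unipotent character of it, or two if the rows of $\lambda_{-1}$ are equal and of positive rank. Field automorphisms fix the unipotent characters of each factor \cite[Theorem 4.5.11]{GM20}.

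We write $\tchi_{\ts,u}$ for the character in $\cE(\tG,\ts)$ whose Jordan correspondent is the unipotent character $u$. The following facts are standard.

\begin{enumerate}[(J1)]
\item We have $\omega\tchi_{\ts,u}=\tchi_{-\ts,u}$, and $\tchi_{\ts,u}^\sigma=\tchi_{\sigma(\ts),\sigma(u)}$ for $\sigma\in E$ acting on the dual group \cite[Theorem 15.8]{CE04}, \cite[Theorem 3.1]{CS13}.
\item Jordan decomposition for $\tG$ commutes with Lusztig induction up to sign \cite{FS89}, \cite[Theorem 4.7.2]{GM20}.
\item Restriction from $\tG$ induces a bijection between the $\gp\delta$-orbits of labels of rank $n$ and the $\gp\delta$-orbits on $\cE(G,\ell')$, and it preserves the lengths of orbits \cite{Lu88}, \cite[(4C)]{FS89}.
\item We have $(\tG E)_\chi=\tG_\chi E_\chi$ for all $\chi\in\Irr(G)$ \cite[Theorem 3.1]{CS17}. For $n=1$ this is read off the character table of $\SL_2(q)$.
\end{enumerate}

By (J1), the bijection in (J3) is $E$-equivariant. By (J4) and \eqref{product}, the members of corresponding orbits have the same stabiliser in $\gp\delta\times E$. We may therefore fix, for every $n$, a $\gp\delta\times E$-equivariant bijection
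\[\{\text{labels of rank }n\}\longrightarrow\cE(G,\ell'),\qquad\lambda\mapsto\chi_\lambda,\]
which induces (J3). Every character of defect zero lies in the basic set $\cE(G,\ell')$. By the hook formulas for unipotent degrees \cite[\S\S4.3, 4.4]{GM20}, $\chi_\lambda$ has defect zero exactly when $\lambda$ is its own core.

\subsection{}
We need only a sufficient condition for a character to lie in an induced block.

\begin{lem}\label{block}
Let $\lambda$ be a label of rank $n$ with core $\kappa$. Choose orbits $\Delta_i$ and integers $w_i\ge1$ with $\sum_{\Delta_i\subseteq\Gamma}w_i=w_\Gamma$ for all $\Gamma$. Consider the Levi subgroup
\[L=\Sp_{2\rk\kappa}(q)\times\prod_i\GL_{|\Delta_i|w_i}(\eps Q)\]
of $G$ and its block $b=\bl(\chi_\kappa)\times\prod_ib(\Delta_i,w_i)$. Then $\chi_\lambda$ lies in a $\tG$-conjugate of $b^G$.
\end{lem}

\begin{proof}
The block $b(\Delta,w)$ is induced from the product of $w$ copies of $b(\Delta,1)$, so we may assume that all $w_i=1$. Let $d$ be the order of $q$ modulo $\ell$. The Levi subgroup $\tilde L$ of $\tG$ corresponding to $L$ is $d$-split, and it is the centraliser of the $\ell$-part of its centre.

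Choose $\tilde\zeta\in\cE(\tilde L,\ts)$, with $\ts$ an $\ell'$-element, lying over the unique character of $b$ in $\cE(L,\ell')$. The image of $\ts$ in $G^*$ is conjugate to $s(\lambda)$. The Jordan correspondent of $\tilde\zeta$ is a $d$-cuspidal unipotent character, labelled by $\kappa$, of a $d$-split Levi subgroup of $C_{\tG^*}(\ts)$. Its Lusztig induction contains every unipotent character with core $\kappa$ in the same $d$-Harish-Chandra series, and in particular one labelled by $\lambda$ \cite[\S3]{BMM93}. By (J2), $R_{\tilde L}^{\tG}(\tilde\zeta)$ has a constituent lying over $\chi_\lambda$. All its constituents lie in $\bl(\tilde\zeta)^{\tG}$ by \cite[Theorem 2.5]{CE99}, and this block covers $b^G$ by \cite[Lemma 2.3]{KS15}.
\end{proof}

\section{The blockwise Alperin weight conjecture for $G$}\label{s:weights}

\subsection{}\label{ss:dec}
Call a weight $(R,\psi)$ of a symplectic group \emph{primitive} if $\Omega_1(Z(R))=\gp z$ has order $\ell$ and the eigenvalues of $z$ form a single $\Pi_q$-orbit. Let $\cP$ be the set of primitive weights in all dimensions, taken up to isometry. For $\pi\in\cP$, let $\dim\pi$ be the dimension of the underlying space.

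\begin{prop}\label{dec}
There is a $\gp\delta\times E$-equivariant bijection between $\Alp(G)$ and the pairs $(\theta,\alpha)$, where $\theta\in\dz(\Sp_{2n_0}(q))$ for some $n_0\ge0$, and $\alpha\colon\cP\to\{\ell\text{-cores}\}$ satisfies $2n_0+\sum_\pi|\alpha(\pi)|\dim\pi=2n$.
\end{prop}

\begin{proof}
Let $R$ be a radical subgroup of $G$ and put $U=\Omega_1(Z(R))$. Write $V=V_0\perp V_1\perp\dots\perp V_r$, where $V_0$ is the fixed space of $U$ and the other $V_i$ correspond to the $\Pi_q$-orbits of non-trivial eigencharacters of $U$. Then
\[L=C_G(U)=\Sp(V_0)\times L_1\times\dots\times L_r,\qquad L_i\cong\GL_{m_i}(\eps Q).\]
Since $R\le N_L(R)\trianglelefteq N_G(R)$, the group $R$ is radical in $L$. Hence $R=R_0\times\dots\times R_r$ with radical factors, and $U=\prod_i\Omega_1(Z(R_i))$. Now $U$ acts trivially on $V_0$, and on each other $V_i$ through the subgroup of order $\ell$ of $Z(L_i)$. So $R_0=1$, and $\Omega_1(Z(R_i))$ is that subgroup of order $\ell$ for $i\ge1$.

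Conversely, any product $R$ of this form determines the spaces $V_i$. Therefore
\[N_G(R)/R=\Sp(V_0)\times\prod_i\bigl(N_{\Sp(V_i)}(R_i)/R_i\bigr)\wr\mathfrak S_{t_i},\]
where $i$ runs over representatives of the isometry classes of the pairs $(V_i,R_i)$, and $t_i$ is the multiplicity. For any finite group $H$, the set $\dz(H\wr\mathfrak S_t)$ is canonically parametrised by the functions $\dz(H)\to\{\ell\text{-cores}\}$ of total size $t$. This gives the bijection. It is canonical, so it commutes with semilinear similitudes.
\end{proof}

We record two consequences of this construction. First, $\psi$ lies over a character $\theta\times\prod_i\varphi_i$ of $N_L(R)$, where $(R_i,\varphi_i)$ is a weight of $L_i$, say in the block $b_i$. Since $RC_G(R)\le N_L(R)$, transitivity of block induction gives
\begin{equation}\label{wblock}
\bl(\psi)^G=\Bigl(\bl(\theta)\times\prod_ib_i\Bigr)^G.
\end{equation}

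Secondly, let $y_j=(R_j,\psi_j)$, for $j=1,2$, be weights of two symplectic groups with normalisers $N_j$. Suppose that their data are $(\theta,\alpha_1)$ and $(1,\alpha_2)$, that $n_0=0$ for $y_2$, and that $\alpha_1$ and $\alpha_2$ have disjoint supports. By Clifford theory for wreath products, the weight with data $(\theta,\alpha_1\cup\alpha_2)$ on the orthogonal sum is
\begin{equation}\label{star}
y_1*y_2=\bigl(R_1\times R_2,\ \Ind_{N_1\times N_2}^{N}(\psi_1\times\psi_2)\bigr),
\end{equation}
where $N$ is the normaliser of $R_1\times R_2$.

\subsection{}
Let $z\in G$ have order $\ell$, with eigenvalues forming a single $\Pi_q$-orbit. The subgroup $\gp z$ is unique up to conjugacy. The algebra $K=\F_q[z]$ is $\F_{Q^2}$ if $\eps=-1$ and $\F_Q\times\F_Q$ if $\eps=1$. It has an involution given by $\bar z=z^{-1}$. Put
\[L=C_G(z)\cong\GL_m(\eps Q),\qquad M=N_G(\gp z),\qquad\hat M=N_{GE}(\gp z).\]
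Then $Z(L)=\{a\in K\mid a\bar a=1\}$. The action on $K$ identifies $\hat M/L$ with $\Pi/\Pi_0$, and $M/L$ with $\Pi_q/\Pi_0$; here $(1,1)$ acts as the $p$-th power map and $(0,-1)$ as the involution. So $\hat M$ induces the field and graph automorphisms of $L$, and it permutes the blocks $b(\Delta,w)$ as $\Pi$ permutes the orbits $\Delta$.

If $(R,\psi)$ is primitive with $\Omega_1(Z(R))=\gp z$, then $N_G(R)=N_M(R)$. Since $M/L$ is an $\ell'$-group, the primitive weights of $G$ are exactly the weights of $M$ lying over the weights $(R,\varphi)$ of Theorem~\ref{AF}. Let $\cP_{\Gamma,k}$ be the set of those lying over a weight in $b(\Delta,\ell^k)$ with $\Delta\subseteq\Gamma$. They have dimension $2e|\Delta|\ell^k=e_\Gamma|\Gamma|\ell^k$, and $F_p$ maps $\cP_{\Gamma,k}$ to $\cP_{\Gamma^p,k}$.

\begin{prop}\label{prim}
The set $\cP_{\Gamma,k}$ has $e_\Gamma\ell^k$ elements, and $E_\Gamma$ fixes each of them. For odd $q$, the automorphism $\delta$ acts trivially on $\cP_{\Gamma,k}$ if $\Gamma\ne-1$, and without fixed points if $\Gamma=-1$.
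\end{prop}

\begin{proof}
Fix $\Delta\subseteq\Gamma$ and a weight $(R,\varphi)=(P\wr A,\varphi_0\times\eta)$ in $b(\Delta,\ell^k)$. Let $H$ be the stabiliser of the pair $(R,\varphi)$ in $\hat M$.

\emph{Step 1: $H/N_L(R)$ is the whole stabiliser of $\Delta$ in $\Pi/\Pi_0$.}
Let $\hat M_0$ be the analogue of $\hat M$ for $L_0$, embedded diagonally. Then $\hat M=L\hat M_0$, and $\hat M_0$ centralises the block permutation matrices. An element of $\hat M_0$ fixing $\Delta$ fixes the $L_0$-class of $(P,\varphi_0)$, by the uniqueness in Theorem~\ref{AF}(1). This proves the claim. It also shows that $H/R=H_0/P\times\prod_i\GL_{c_i}(\ell)$, where $H_0$ is the stabiliser of $(P,\varphi_0)$ in $\hat M_0$.

\emph{Step 2: $\varphi$ extends to $H$.}
The stabiliser of $\Delta$ in $\Pi/\Pi_0$ is the image of the stabiliser $\Pi_x$ of an element $x\in\Delta$. If $x\ne\pm1$, then $(0,-1)\notin\Pi_x$, so $\Pi_x$ is cyclic and $\varphi$ extends. If $\eps=-1$, then $\Pi/\Pi_0$ itself is cyclic.

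Let $x=\pm1$ and $\eps=1$. It suffices to extend $\varphi_0$ to $H_0$. For $x=1$, the group $H_0$ acts on $P/Z(P)$ by similitudes, and the Steinberg character of $\Sp_{2\gamma}(\ell)$ extends to $\CSp_{2\gamma}(\ell)$. For $x=-1$, we need in addition that $\xi$ extends to $\hat M_0$. On $\F_Q^{\ell^\gamma}\oplus\F_Q^{\ell^\gamma}$, this group is generated by $L_0$, the coordinatewise $p$-th power map, and $(u,v)\mapsto(v,-u)$. The last two maps commute, so $\hat M_0/\ker\xi$ is abelian and $\xi$ extends.

\emph{Step 3: counting, and the action of $E$.}
By Step 1, $(H\cap M)/N_L(R)$ is cyclic of order $e_\Gamma$. So $\varphi$ has $e_\Gamma$ extensions to $H\cap M$, and they induce to the $e_\Gamma$ weight characters of $N_M(R)$ over $\varphi$. The group $M$ is transitive on the orbits $\Delta\subseteq\Gamma$. By Step 1 again, the $\ell^k$ weights $(R,\varphi)$ in $b(\Delta,\ell^k)$ are pairwise non-conjugate in $M$. Hence $|\cP_{\Gamma,k}|=e_\Gamma\ell^k$.

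Since $H/N_L(R)$ is abelian, Step 2 shows that $H$ fixes all $e_\Gamma$ extensions. As $H$ maps onto $E_\Gamma$, this group acts trivially on $\cP_{\Gamma,k}$.

\emph{Step 4: the action of $\delta$.}
Let $\Gamma\ne-1$. By \eqref{wblock} and Lemma~\ref{block}, the block of $\pi\in\cP_{\Gamma,k}$ satisfies the hypothesis of (C3). So $\omega$ moves the weights in the fibre of $\pi$, and $\delta$ fixes $\pi$ by (C1).

Let $\Gamma=-1$. The weight character $\psi$ then extends $\varphi$, and $Z(L)$ acts on it through its character $\xi$ of order $2$. Choose $\tau\in K$ with $\tau\bar\tau=\mu$ a non-square in $\F_q$. Then $\tau$ is a similitude which induces $\delta$ and centralises $L$. For $g\in N_M(R)$ we have $\tau/{}^g\tau\in Z(L)$, and
\[\psi(\tau g\tau^{-1})=\beta(g)\psi(g),\qquad\text{where }\beta(g)=\xi(\tau/{}^g\tau).\]
Here $\beta$ is a linear character of $N_M(R)/N_L(R)$. By Gallagher's theorem, it remains to show that $\beta\ne1$.

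If $\eps=-1$, take $g$ with ${}^g\tau=\tau^q$. Then $(\tau^{1-q})^{(Q+1)/2}=\mu^{(1-q)/2}=-1$, so $\beta(g)=-1$. If $\eps=1$, take $\tau=(\mu,1)$ and $g$ with ${}^g\tau=\bar\tau$. Then $\tau/\bar\tau=(\mu,\mu^{-1})$ is a non-square in $Z(L)$, because $e$ is odd.
\end{proof}

\subsection{}
We can now match characters with weights.

\begin{thm}\label{bij}
There is a $\gp\delta\times E$-equivariant bijection $\Omega\colon\cE(G,\ell')\to\Alp(G)$ such that $\chi$ and $\Omega(\chi)$ always belong to $\tG$-conjugate blocks. In particular, the blockwise Alperin weight conjecture holds for $G$.
\end{thm}

\begin{proof}
By Proposition~\ref{prim}, we may identify $\cP_{\Gamma,k}$ with the set of pairs $(j,a)$, where $j$ is one of the $e_\Gamma$ positions of the quotient at $\Gamma$ and $1\le a\le\ell^k$. We may do this so that $E$ changes only $\Gamma$, and $\delta$ acts only on $j$, as in \S\ref{ss:labels}.

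The $\ell$-core tower \cite[(1A)]{AF90} identifies a partition $\rho$ with a family of $\ell$-cores $\rho_{k,a}$, for $k\ge0$ and $1\le a\le\ell^k$, such that $|\rho|=\sum\ell^k|\rho_{k,a}|$. So quotients of labels correspond to finitely supported functions $\alpha\colon\cP\to\{\ell\text{-cores}\}$, with
\[w_\Gamma=\sum_k\sum_{\pi\in\cP_{\Gamma,k}}\ell^k|\alpha(\pi)|.\]
If $\lambda$ has core $\kappa$ and quotient $\alpha$, let $\Omega(\chi_\lambda)$ be the weight with data $(\chi_\kappa,\alpha)$. By Proposition~\ref{dec}, this is an equivariant bijection. The assertion on blocks follows from \eqref{wblock} and Lemma~\ref{block}.

Finally, $\cE(G,\ell')$ is a basic set, and conjugate blocks have equally many Brauer characters and equally many weights. This gives the last statement.
\end{proof}

\section{The inductive condition}\label{s:ind}

In this section $q$ is odd, except in Lemma~\ref{conlon}, which does not involve $q$.

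\subsection{}
Suppose that $q=q_0^m$ with $m$ even, and let $\sigma\in E$ be the $q_0$-th power map. Let $x\in\cE(G,\ell')\cup\Alp(G)$ be fixed by $\delta$ and $\sigma$, and trivial on $Z(G)$. Exactly two elements of the fibre of $x$ are trivial on $Z$, and $\omega$ swaps them. Put $\sgn(x)=1$ if $\sigma$ fixes them, and $\sgn(x)=-1$ otherwise.

For a weight $(R,\psi)$, these two elements are the extensions of $\psi$ to $N_{\tG}(R)/Z$. On them, $\sigma$ acts through any element of the coset $G\sigma$ that normalises $R$.

\begin{lem}\label{spinor}
Let $\chi_\lambda$ be fixed by $\delta$ and $\sigma$. Then $\chi_\lambda$ is trivial on $Z(G)$, and $\sgn(\chi_\lambda)=1$ if and only if
\[D(\lambda)=\prod_{\Gamma\ne\pm1}\ \prod_{x\in\Gamma}(1+x)^{|\lambda_\Gamma|}\]
is a square in $\F_{q_0}$.
\end{lem}

\begin{proof}
The rows of $\lambda_{-1}$ are equal, so the $(-1)$-eigenspace of $s(\lambda)$ is split of dimension divisible by $4$. The characteristic polynomial of $s(\lambda)$ is defined over $\F_{q_0}$. We may therefore choose $s=s(\lambda)$ in $\SO_{2n+1}(q_0)$, with $(-1)$-eigenspace split over $\F_{q_0}$.

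By Zassenhaus' formula \cite{Za62}, the spinor norm of $s$ is the discriminant of this eigenspace times the determinant of $(1+s)/2$ on its orthogonal complement. The discriminant is a square and each $|\Gamma|$ with $\Gamma\ne\pm1$ is even, so the spinor norm over $\F_{q_0}$ is the class of $D(\lambda)$. Thus a preimage $\ts$ of $s$ in the algebraic spin group satisfies $\sigma(\ts)=\ts$ if $D(\lambda)$ is a square, and $\sigma(\ts)=-\ts$ otherwise. As $m$ is even, $\ts\in\Spin_{2n+1}(q)\le\tG^*$. Hence $\chi_\lambda$ has an extension $\tchi_{\ts,u}$ which is trivial on $Z$.

Now $\sigma$ stabilises the centraliser of $\ts$ and fixes $\lambda$. On the orthogonal factor for the eigenvalue $-1$ it acts as a field automorphism of a split group, so it does not interchange the two unipotent characters labelled by $\lambda$. Hence $\sigma(u)=u$. By (J1), $\sigma$ maps $\tchi_{\ts,u}$ to itself if $D(\lambda)$ is a square, and to $\omega\tchi_{\ts,u}$ otherwise.
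\end{proof}

By this lemma and Theorem~\ref{bij}, every weight fixed by $\delta$ and $\sigma$ is also trivial on $Z(G)$. So its sign is defined.

\begin{prop}\label{sign}
If $\chi_\lambda$ is fixed by $\delta$ and $\sigma$, then $\sgn(\Omega(\chi_\lambda))=\sgn(\chi_\lambda)$.
\end{prop}

\begin{proof}
Let $y=\Omega(\chi_\lambda)$ have data $(\chi_\kappa,\alpha)$. Omitting factors of dimension zero, write
\[y=y_0*y_+*y_-.\]
Here $y_0=(1,\chi_\kappa)$, and $y_+$ and $y_-$ are given by the parts of $\alpha$ with $\Gamma\ne-1$ and $\Gamma=-1$, respectively. All three factors are fixed by $\delta$ and $\sigma$.

\emph{The sign is multiplicative.} In the situation of \eqref{star}, suppose that $y_1$ and $y_2$ are fixed by $\delta$ and $\sigma$. Extend $\psi_j$ to a character $\tilde\psi_j$ of its conformal normaliser $\tilde N_j$, trivial on the scalars. Restrict $\tilde\psi_1\times\tilde\psi_2$ to the subgroup of pairs with equal multipliers, and induce to the conformal normaliser $\tilde N$ of $R_1\times R_2$. This subgroup supplements $N$ in $\tilde N$ and meets it in $N_1\times N_2$. So we obtain an extension of the weight character of $y_1*y_2$, trivial on $Z$. Replacing either $\tilde\psi_j$ by $\omega\tilde\psi_j$ multiplies it by $\omega$. Hence $\sgn(y_1*y_2)=\sgn(y_1)\sgn(y_2)$.

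\emph{The factor $y_+$.} Write $y_+=\Omega(\chi_{\lambda^+})$. Then $-1$ is not an eigenvalue of $s(\lambda^+)$. By (C2) and (C3), exactly two blocks of the conformal group cover the block of $y_+$ and have trivial central character on the scalars of $\ell'$-order. Each of them contains one of the two extensions of $y_+$ and one of the two extensions of $\chi_{\lambda^+}$. Hence $\sgn(y_+)=\sgn(\chi_{\lambda^+})$. Since $D(\lambda)=D(\kappa)D(\lambda^+)$, Lemma~\ref{spinor} gives
\[\sgn(y_0)\sgn(y_+)=\sgn(\chi_\lambda).\]

\emph{The factor $y_-$.} It remains to show that $\sgn(y_-)=1$. By Proposition~\ref{prim}, $\delta$ pairs off the primitive weights with $\Gamma=-1$, and $\sigma$ fixes them all. Choosing one from each pair, we get $y_-=y'*y'^{\,\delta}$, where $y'=(R',\psi')$ is a $\sigma$-fixed weight on a symplectic space $(W,h)$. Let $N'$ be the normaliser of $R'$ in $\Sp(W)$. Let $\sigma'$ be a $\sigma$-semilinear isometry of $W$ fixing the pair $(R',\psi')$.

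Choose a non-square $\mu\in\F_q$. The weight $y'^{\,\delta}$ is the same pair $(R',\psi')$ on the space $(W,\mu h)$. So $y_-$ lives on $(W,h)\perp(W,\mu h)$, and its character $\psi$ is induced from $\psi'\times\psi'$. On this space define
\[t(u,v)=(\mu v,u),\qquad\hat\sigma(u,v)=(\sigma'u,\,c\,\sigma'v),\qquad\text{where }c=\mu^{(q_0-1)/2}.\]
Then $t$ is a similitude with multiplier $\mu$, and $\hat\sigma$ is a $\sigma$-semilinear isometry. Both normalise $R'\times R'$. For $a,b\in N'$ one checks that
\[t^2=\mu,\qquad t(a,b)t^{-1}=(b,a),\qquad\hat\sigma t\hat\sigma^{-1}=ct.\]
Thus $\psi'\times\psi'$ extends to $J=(N'\times N')\gp tZ$, where the scalars $Z$ act trivially and $t$ exchanges the tensor factors. This extension takes the value $\psi'(a)\psi'(b)$ at $(a,b)$ and the value $\psi'(ab)$ at $(a,b)t$. It is therefore $\hat\sigma$-invariant. Inducing it from $J$ to the conformal normaliser of $R'\times R'$ gives a $\hat\sigma$-invariant extension of $\psi$ which is trivial on $Z$. Hence $\sgn(y_-)=1$.
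\end{proof}

\subsection{}
The sign is all that is needed to lift $\Omega$ to the conformal group.

\begin{prop}\label{lift}
There is a $\Lambda\rtimes E$-equivariant bijection $\cE(\tG,\ell')\to\Alp(\tG)$ preserving blocks.
\end{prop}

\begin{proof}
Let $x\in\cE(G,\ell')$ and $y=\Omega(x)$. The orbits $\{x,x^\delta\}$ and $\{y,y^\delta\}$ have the same stabiliser $\gp\sigma$ in $E$. Here we take $\sigma$ to be the $q_0$-th power map, where $q=q_0^m$. It suffices to find a $\Lambda\rtimes\gp\sigma$-equivariant bijection between the fibres of $x$ and $y$ which preserves blocks, since we can then transport it by $E$. By Theorem~\ref{bij}, both fibres map onto the same set $\mathcal B$ of blocks of $\tG$.

Suppose that $\delta$ moves $x$, or that $\omega$ moves the blocks in $\mathcal B$. By (C1) and (C2), both fibres then map bijectively onto $\mathcal B$, and we are done.

Otherwise, $\Lambda$ acts regularly on both fibres, and $\sigma$ fixes $x$ and $y$. Choose $\tilde x$ and $\tilde y$ in the two fibres and in the same block. Write
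\[\tilde x^\sigma=\nu_1\tilde x,\qquad\tilde y^\sigma=\nu_2\tilde y,\qquad\nu_1,\nu_2\in\Lambda.\]
If $\nu_1=\nu_2$, then $\nu\tilde x\mapsto\nu\tilde y$ is the required bijection. By (C2), $\nu_1\nu_2^{-1}\in\gp\omega$. Since $\sigma^m=1$, we have $\prod_{i=0}^{m-1}\nu_j^{\sigma^i}=1$ for $j=1,2$, and so $(\nu_1\nu_2^{-1})^m=1$. This settles the case of odd $m$. If $m$ is even, Lemma~\ref{spinor} allows us to choose $\tilde x$, and hence $\tilde y$, trivial on $Z$. Then $\nu_1=\nu_2$ by Proposition~\ref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
This follows from Proposition~\ref{lift}, since $\cE(\tG,\ell')$ is a basic set.
\end{proof}

\subsection{}\label{ss:brauer}
To pass from the basic sets to Brauer characters we follow Zhang \cite{Zh26}. We include a proof of the case of Conlon's theorem \cite{Co68} that is needed.

\begin{lem}\label{conlon}
Let $S$ be a finite abelian group whose Hall $2'$-subgroup is cyclic. If $X$ and $Y$ are finite $S$-sets with $\Z X\cong\Z Y$ as $S$-modules, then $X\cong Y$.
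\end{lem}

\begin{proof}
Every subgroup of $S$ has the form $H=T\times\gp g$, with $T$ a $2$-group and $g$ of odd order. The Brauer quotient of $\overline\F_2X$ at $T$ is $\overline\F_2[X^T]$, and its $2$-Brauer character takes the value $|X^H|$ at $g$. So $|X^H|=|Y^H|$ for all $H\le S$. By Burnside's theorem, these numbers determine an $S$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $n=1$, the Sylow $\ell$-subgroups of the universal $\ell'$-covering group are cyclic, and the result is contained in \cite{KS16}. For $n\ge2$ we apply Theorem~\ref{criterion}.

Let $\tilde B$ be a block of $\tG$, and let $S$ be its stabiliser in $\Lambda\rtimes E$. By (C2), $S$ has a central subgroup of order at most $2$ with cyclic quotient. So Lemma~\ref{conlon} applies to $S$. The decomposition map is an $S$-isomorphism
\[\Z[\Irr(\tilde B)\cap\cE(\tG,\ell')]\longrightarrow\Z\IBr(\tilde B),\]
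and hence the two bases are isomorphic $S$-sets. Choose such an isomorphism for one block in each $\Lambda\rtimes E$-orbit, transport it to the other blocks, and compose with Proposition~\ref{lift}. This gives (i).

In the same way, Lemma~\ref{conlon} shows that $\IBr(G)\cong\cE(G,\ell')$ as $\gp\delta\times E$-sets. Together with Theorem~\ref{bij}, this shows that both $\IBr(G)$ and $\Alp(G)$ are isomorphic to the set of labels of rank $n$. So (ii) follows from \eqref{product}.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{s:even}

Let $q$ be even, so that $\tG=G$ and $\Lambda=1$. The first assertion is part of Theorem~\ref{bij}. The inductive condition for $n=2$, where there is an exceptional graph automorphism, is proved in \cite{SF14}.

Let $n\ge3$ and $(n,q)\ne(3,2)$. Apply Lemma~\ref{conlon} to the cyclic stabilisers in $E$ of the blocks of $G$. This gives an $E$-equivariant bijection $\IBr(G)\to\cE(G,\ell')$ preserving blocks. Its composite with $\Omega$ satisfies condition (i) of Theorem~\ref{criterion}, and condition (ii) is trivial. \qed

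\end{document}
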